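# Warm Restarts Make SGD Nearly Optimal on Every Smooth Landscape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chung-type recursions give Stochastic Gradient Descent (SGD) the rate $K^{-1/(4\theta-1)}$ under the $(\theta,\mu)$-Polyak–Łojasiewicz (PL) condition. Without that condition, the classical complexity of finding an $\varepsilon$-stationary point is $\varepsilon^{-4}$. We show that, for smooth objectives in fixed dimension, the choice of step sizes alone brings both bounds arbitrarily close to the statistical limit. For every $\eta>0$ we give a predetermined schedule of nested warm restarts with which SGD needs $O(\varepsilon^{-2-\eta})$ steps on every coercive $C^\infty$ function, for noise with bounded moments. Under the PL condition, its last iterate has the rate $K^{-1/(2\theta)+\eta}$. The schedule uses no information about the objective or the noise. Restarts are necessary: already in dimension three, every nonincreasing schedule is polynomially slower for both tasks. The main tool is a dissipation inequality for perturbed polynomial gradient flows whose error grows more slowly than any power of time.

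## 1. Introduction

Nonconvex analyses of SGD, $x^{k+1}=x^k-\alpha_kg^k$, usually pass through a scalar recursion. Under the $(\theta,\mu)$-PL condition
$$|\nabla f(x)|\ge\sqrt{2\mu}\,(f(x)-f^*)^\theta,\qquad\theta\in[\tfrac12,1],\tag{1}$$
the expected gaps $y_k=\mathbb E[f(x^k)-f^*]$ satisfy
$$y_{k+1}\le y_k-\mu\alpha_ky_k^{2\theta}+C\alpha_k^2.\tag{2}$$

Extending the lemma of Chung (1954), Jiang, Li, Milzarek and Qiu (2024) solve (2) for a large family of schedules. They find that exponential step sizes reach $K^{-1/(4\theta-1)}$, up to a logarithm, without knowledge of $\theta$. Masiha, Kiyavash and Thiran (2026) prove that no method does better over all functions with a Lipschitz gradient.

Those hard instances have a dimension that grows with $K$. In applications, however, (1) typically comes from the Łojasiewicz inequality for one analytic function on one space $\mathbb R^n$. For such a function, the evident obstacle is statistical: $K$ samples determine a gradient only up to $K^{-1/2}$, which by (1) corresponds to a gap of $K^{-1/(2\theta)}$. This leads to our question.

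> Is there a step size schedule, chosen without knowledge of the landscape, with which SGD approaches the statistical limit on every smooth nonconvex function?

### 1.1 Contributions

We show that such a schedule exists and that it cannot be monotone. Table 1 summarizes the rates.

▶ **A Dissipation Lemma.** Recursion (2) charges every step an error, and these errors add up. For polynomials, they almost do not.

> **Dissipation Lemma (Informal Theorem 2.2).** Perturb the gradient flow of a polynomial by diffusive noise of variance $\tau$ per unit time. Over a time span $h$, the objective rises by at most $C\tau(1+Lh)^\beta$, for any $\beta>0$. The constant does not depend on the coefficients.

Here $L$ bounds the Hessian. The usual descent argument gives only $\beta=1$.

▶ **Nearly Optimal Rates.** We place small steps on a Cantor set of times and larger steps in its gaps. For any fixed $\delta\in(0,\frac16)$, SGD then returns a point with gradient norm at most $K^{-1/2+3\delta}$ (Theorem 3.2). This needs no convexity, analyticity or Łojasiewicz inequality. Under (1), the last iterate has gap $O(K^{-(1/2-3\delta)/\theta})$ (Theorem 3.3).

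▶ **Necessity of Restarts.** Every nonincreasing schedule loses a power of $K$ (Theorem 3.9). This covers the constant, polynomial, exponential and cosine rules, however they are tuned.

| Setting | Gradient norm | Gap under (1) |
|---|---|---|
| Lipschitz gradient (Ghadimi and Lan, 2013; Jiang et al., 2024) | $K^{-1/4}$ | $K^{-1/(4\theta-1)}$ |
| Lipschitz Hessian (Fang et al., 2019) | $K^{-2/7}$ | – |
| **Smooth, fixed dimension, nested restarts** | $K^{-1/2+3\delta}$ | $K^{-(1/2-3\delta)/\theta}$ |
| **Lower bound, nonincreasing schedules** | $K^{-1/3}$ | $K^{-3/(10\theta-3)}$ |
| Lower bound, all methods | $K^{-1/2}$ | $K^{-1/(2\theta)}$ |

*Table 1. Logarithms are omitted. The lower bounds on the gap are for $\theta=1-1/p$ with $p$ even, and with $p\ge6$ in the fourth row.*

Our assumptions are stronger than those behind (2): we use higher derivatives and higher moments of the noise. Our constants depend on the dimension, and they are not explicit because they come from compactness arguments.

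### 1.2 Related Works

▶ **Stationary Points.** The dimension-free complexity is $\varepsilon^{-4}$ for Lipschitz gradients (Arjevani et al., 2023). It is at least $\varepsilon^{-3}$ at every order of smoothness (Arjevani et al., 2020), so our rate cannot hold uniformly over all dimensions and domains. Rates near $\varepsilon^{-2}$ are known for convex objectives (Allen-Zhu, 2018). In fixed dimension, one can also approach $\varepsilon^{-2}$ by estimating the entire gradient field from samples on a grid (Stone, 1982). Our result is that unmodified SGD does so along a single trajectory.

▶ **PL-type Conditions.** The exponent $1/(4\theta-1)$ also appears in Fontaine et al. (2021) and Fatkhullin et al. (2022). The latter reach $1/(2\theta)$ by variance reduction, which requires smooth samples that can be evaluated at two points. We assume no regularity of the noise as a function of $x$.

▶ **Non-monotone Schedules.** Warm restarts were proposed by Loshchilov and Hutter (2017). Self-similar schedules are known to accelerate deterministic gradient descent on quadratic and convex functions (Agarwal et al., 2021; Altschuler and Parrilo, 2023). They do so through steps larger than $2/L$, whereas all our steps tend to zero as $K$ grows.

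▶ **Geometric Tools.** We rely on Lipschitz stratifications (Mostowski, 1985; Parusiński, 1988, 1994; Nguyen and Valette, 2016), in the uniform version of Halupczok and Yin (2018). Lai and Song (2025) and Chzhen and Schechtman (2026) use stratifications to study subgradient sequences. Passing from smooth functions to local Taylor polynomials follows Yomdin (1983). We also borrow the dyadic estimate of Young (1936) and the blow-up method of regularity theory.

## 2. A Dissipation Lemma for Perturbed Gradient Flows

Fix integers $n,D\ge1$ and numbers $\beta\in(0,1)$, $\rho>2$. In this section, a *polynomial* is a polynomial on $\mathbb R^n$ of degree at most $D$, with arbitrary coefficients. Unless stated otherwise, constants depend only on $n,D,\beta,\rho$. We use basic facts on semialgebraic sets freely (Bochnak et al., 1998).

**Definition 2.1.** Let $\tau,L>0$. A continuous curve $x$ on a compact interval is a *$(\tau,L)$-path* for a polynomial $P$ if $\|\nabla^2P\|\le L$ on the convex hull of its range and, for all $s<t$,
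$$x(t)-x(s)=-\int_s^t\nabla P(x(u))\,du+w(t)-w(s),\qquad|w(t)-w(s)|^2\le\tau(t-s).$$
We put $v=P\circ x$. For $I=[s,t]$ we write $\Delta_Ix=x(t)-x(s)$ and
$$\operatorname{drop}(I)=v(s)-v(t),\qquad\operatorname{def}(I)=\frac{|\Delta_Ix|^2}{2|I|}-\operatorname{drop}(I).$$

The *defect* $\operatorname{def}(I)$ is nonpositive for an exact gradient flow.

**Theorem 2.2 (Dissipation Lemma).** *There is $C_0\ge1$ such that every $(\tau,L)$-path satisfies*
$$\operatorname{def}(I)\le C_0\tau(1+L|I|)^\beta$$
*on every subinterval $I$.*

The two *children* of an interval $I$ are its initial and terminal closed subintervals of length $|I|/\rho$. Iterating gives $2^\ell$ *descendants* at depth $\ell$. They cover only a small part of $I$, so averaging gives no useful bound on their rate of descent. Nevertheless, one of them almost inherits the rate of $I$.

**Theorem 2.3 (Slow Descendants).** *There is an integer $\ell_0\ge1$ with the following property. Suppose a $(\tau,L)$-path on $I$ satisfies $L|I|\ge\ell_0$ and*
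$$\max\{\operatorname{drop}(I),\ \tau(1+L|I|)^\beta\}\le\lambda|I|.$$
*Then some descendant $I'$ of depth between $1$ and $\ell_0$ satisfies*
$$\operatorname{drop}(I')\le\lambda\,(|I|/|I'|)^\beta\,|I'|.$$

Both statements are scale invariant. If time, energy and space are measured in units $h$, $E$ and $\sqrt{hE}$, a $(\tau,L)$-path becomes a $(\tau/E,Lh)$-path for another polynomial. We will also translate time, space and energy.

### 2.1 Testing a Path against Vector Fields

The geometric input is the following lemma, proved in Appendix A.

**Lemma 2.4 (Test Fields).** *Let $Z\subset\mathbb R^n\times\mathbb R$ be a semialgebraic $C^1$ submanifold of dimension $j\ge1$. There are a constant $C_Z$ and a semialgebraic family of nonempty sets $B_P\subset\mathbb R^{n+1}$ of dimension less than $j$, indexed by polynomials $P$, such that the following holds.*

*Let $z_0=(x_0,v_0)\in Z$, let $0<R\le\operatorname{dist}(z_0,B_P)$, and let $(\xi_0,\zeta_0)\in T_{z_0}Z$ be a unit vector. Put $\Lambda=C_Z/R$. Then there is a $\Lambda$-Lipschitz field $\xi:\mathbb R^n\to\mathbb R^n$ with*
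$$\xi(x_0)=\xi_0,\qquad|\langle\xi(x),\nabla P(x)\rangle-\zeta_0|\le\Lambda\big(|x-x_0|+|P(x)-v_0|\big)\quad\text{for all }x.\tag{3}$$

On short intervals, the usual descent argument applies.

**Lemma 2.5.** *Consider a $(\tau,L)$-path on $I=[s,s+h]$ with $Lh\le1/20$. Put $g=\nabla P(x(s))$ and $\varrho=\max_I|x-x(s)|$. Then*
$$\varrho\le2(h|g|+\sqrt{\tau h}),\qquad\operatorname{def}(I)+\tfrac h4|g|^2\le2\tau.\tag{4}$$
*On intervals of any length,*
$$\operatorname{def}(I)\le2\tau(1+20L|I|).\tag{5}$$

*Proof.* The first bound follows from $\varrho\le h|g|+Lh\varrho+\sqrt{\tau h}$. Likewise, $e=\Delta_Ix+hg$ satisfies $|e|\le Lh\varrho+\sqrt{\tau h}$. By Taylor's inequality,
$$\operatorname{def}(I)\le-\frac h2|g|^2+\frac{|e|^2}{2h}+\frac L2\varrho^2\le-\frac h2|g|^2+\tau+\big(8(Lh)^2+4Lh\big)(h|g|^2+\tau).$$
This gives (4). By Cauchy–Schwarz, the defect is subadditive under subdivision, which gives (5). ∎

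Now suppose that a path satisfies, for some $A\ge\tau$,
$$\operatorname{def}(I)\le A(1+L|I|)^\beta\quad\text{for all subintervals }I.\tag{6}$$
Define
$$\omega(I)=\operatorname{drop}(I)+3A(1+L|I|)^\beta.$$
By (6), $v$ rises by at most $A(1+L|I|)^\beta$ on any subinterval of $I$. Hence the drop on any subinterval is at most $\operatorname{drop}(I)+2A(1+L|I|)^\beta$. It follows that
$$\omega(I)\ge2A(1+L|I|)^\beta,\qquad\operatorname{osc}_Iv\le\omega(I),\qquad(\operatorname{diam}x(I))^2\le2|I|\,\omega(I).\tag{7}$$

**Lemma 2.6 (Testing).** *Assume (6), and let $\xi$ be a $\Lambda$-Lipschitz field satisfying (3). Suppose $|x-x_0|\le a$ and $|v-v_0|\le b$ on an interval $I$ of length $h$. Then*
$$\big|\zeta_0h+\langle\xi_0,\Delta_Ix-\Delta_Iw\rangle\big|\le C\Lambda\big(h(\omega(I)+a+b)+a^2\big).$$

*Proof.* For $I'=[s',t']$ put
$$\Xi(I')=\Big\langle\xi(x(s')),\int_{I'}\nabla P(x)\Big\rangle=-\langle\xi(x(s')),\Delta_{I'}x-\Delta_{I'}w\rangle.$$
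Let $\mathcal D_\ell$ be the partition of $I$ into intervals of length $h_\ell=2^{-\ell}h$. Let $\ell_*\ge0$ be the first index with $Lh_{\ell_*}\le1/20$.

Splitting an interval into halves $I^-,I^+$ changes the sum of the $\Xi$'s by at most $\Lambda|\Delta_{I^-}x|(|\Delta_{I^+}x|+|\Delta_{I^+}w|)$. By (6), passing from $\mathcal D_{\ell-1}$ to $\mathcal D_\ell$ therefore changes the sum by at most
$$C\Lambda\sum_{I'\in\mathcal D_\ell}\big(|\Delta_{I'}x|^2+|\Delta_{I'}w|^2\big)\le C\Lambda\big(2h_\ell\operatorname{drop}(I)+3hA(1+Lh_\ell)^\beta\big).$$
For $1\le\ell\le\ell_*$ we have $Lh_\ell>1/40$. These bounds thus sum geometrically to at most $C\Lambda h\,\omega(I)$.

For $I'\in\mathcal D_{\ell_*}$, estimate (4) gives
$$\Big|\int_{I'}\langle\xi(x),\nabla P(x)\rangle-\Xi(I')\Big|\le\Lambda\varrho\,|I'|\,(|g|+L\varrho)\le C\Lambda|I'|\big(\operatorname{drop}(I')+3\tau\big).$$
Summing, we obtain
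$$\Big|\int_I\langle\xi(x),\nabla P(x)\rangle-\Xi(I)\Big|\le C\Lambda h\,\omega(I).$$
By (3), the integral differs from $\zeta_0h$ by at most $\Lambda h(a+b)$. By (7), replacing the value of $\xi$ in $\Xi(I)$ by $\xi_0$ costs at most $3\Lambda a\sqrt{h\omega(I)}\le C\Lambda(a^2+h\omega(I))$. ∎

### 2.2 Limits of Paths

Call a sequence of $(\tau_k,L_k)$-paths $x_k$ on $[0,1]$, for polynomials $P_k$, *normalized* if:

- $x_k(0)=0$, $v_k(0)=0$ and $v_k(1)\ge-1$;
- $L_k\to\infty$;
- (6) holds with numbers $A_k\ge\tau_k$ for which $A_k(1+L_k)^\beta$ is bounded.

In particular $\tau_k\to0$. By (7), the functions $z_k=(x_k,v_k)$ are uniformly bounded. To avoid repeated extraction of subsequences, we take all limits in $k$ along one free ultrafilter. Let $z=(x,v)$ be the pointwise limit.

The polynomials $P_k$ need not converge. Even so, $z$ retains the basic identity $\dot v=-|\dot x|^2$ of a gradient flow, in the following sense.

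**Lemma 2.7.** *Let $z$ be the limit of a normalized sequence.*

*(a) Every uncountable set $S\subset[0,1]$ contains a point $t_0$ and points $t_i\to t_0$, $t_i\ne t_0$, such that for some $u\in\mathbb R^n$*
$$\frac{z(t_i)-z(t_0)}{t_i-t_0}\longrightarrow(-u,-|u|^2).$$

*(b) The function $v$ is nonincreasing, and $v(1)+|x(1)|^2\le0$.*

*Proof.* Constants in this proof may depend on the sequence. By (7), $x$ is continuous. By (6), $v(t)\le v(s)+C(t-s)^\beta$ for $s<t$. Hence $v$ has one-sided limits everywhere, with
$$v(t-)\ge v(t)\ge v(t+).\tag{8}$$
In particular, $v$ has at most countably many discontinuities.

(a) We may assume that $z$ is continuous at every point of $S$. Among the semialgebraic sets containing $z(t)$ for uncountably many $t\in S$, choose one, $Z$, of minimal dimension $j$. After a finite decomposition, we may assume that $Z$ is a connected $C^1$ submanifold. If $j=0$, the claim holds with $u=0$. So let $j\ge1$.

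*Step 1: A generic point.* Let $\pi$ be a projection onto $j$ of the $n+1$ coordinates. The sets $\pi(B_{P_k})$ have empty interior and belong to one semialgebraic family. Each therefore lies in the zero set of a nonzero polynomial $Q_{\pi,k}$ whose degree is bounded independently of $k$. Normalize the coefficients and let $Q_\pi\ne0$ be the limit. The set
$$B=\{y:\ Q_\pi(\pi y)=0\text{ for all }\pi\}$$
has dimension less than $j$, because none of its projections $\pi(B)$ has interior. Moreover, $\lim_k\operatorname{dist}(y,B_{P_k})>0$ for every $y\notin B$.

By minimality of $j$, uncountably many $t\in S$ satisfy $z(t)\in Z\setminus B$. Among them choose $t_0$ and $t_i\to t_0$ with $t_i\ne t_0$.

*Step 2: The tangential equation.* Let $(\xi_0,\zeta_0)$ be a unit vector in $\mathcal T=T_{z(t_0)}Z$. Lemma 2.4 provides fields for $P_k$ at $z(t_0)$ with a common constant $\Lambda$, for a set of indices $k$ in the ultrafilter.

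Let $I$ have endpoints $t_0$ and $t$, and put $h=|I|$. Then
$$\bar\omega:=\lim_k\omega_k(I)\le|v(t)-v(t_0)|+Ch^\beta\to0\quad\text{as }t\to t_0.$$
By (7), Lemma 2.6 applies with numbers $a,b$ whose limits are $\sqrt{2h\bar\omega}$ and $\bar\omega$. Since $\tau_k\to0$, we get
$$\big|\zeta_0(t-t_0)+\langle\xi_0,x(t)-x(t_0)\rangle\big|\le C\Lambda h\big(\bar\omega+\sqrt{h\bar\omega}\big)=o(h).\tag{9}$$

*Step 3: The derivative.* By (9), $\mathcal T$ does not contain $(0,1)$. Thus
$$\mathcal T=\{(\xi,\langle u,\xi\rangle):\xi\in\mathcal T'\}$$
for a subspace $\mathcal T'\subset\mathbb R^n$ and some $u\in\mathcal T'$.

Let $d_i$ be the difference quotient in (a). Since $z(t_i)\to z(t_0)$ within $Z$, we have $d_i=(q_i,\langle u,q_i\rangle)+o(|d_i|)$ with $q_i\in\mathcal T'$. Equation (9) gives $q_i=-u+o(1)+o(|d_i|)$. Hence $d_i$ is bounded and converges to $(-u,-|u|^2)$.

(b) Fix $q\in\mathbb R^n$ and $\epsilon>0$, and put
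$$\psi(t)=v(t)+2\langle q,x(t)\rangle-(|q|^2+\epsilon)t.$$
Suppose that $\psi(s)<\psi(t)$ for some $s<t$. For $c\in(\psi(s),\psi(t))$, let $t_c=\inf\{t'\ge s:\psi(t')\ge c\}$. By (8), $\psi(t_c)=c$. So $\psi$ is increasing on the uncountable set of all $t_c$.

By (a), some difference quotients of $\psi$ on this set converge to $-|u+q|^2-\epsilon<0$, a contradiction. Hence $\psi$ is nonincreasing. Now let $\epsilon\to0$, first with $q=0$ and then with $q=x(1)$. ∎

### 2.3 Proofs of Theorems 2.2 and 2.3

*Proof of Theorem 2.2.* For a given path, let
$$A=\sup_I\frac{\operatorname{def}(I)}{(1+L|I|)^\beta},$$
which is finite by (5). If the theorem fails, there are paths with $A_k/\tau_k\to\infty$. Choose $I_k$ with $\operatorname{def}(I_k)\ge\frac12A_k(1+L_k|I_k|)^\beta$. Then (5) forces $L_k|I_k|\to\infty$.

Rescale $I_k$ to $[0,1]$, using the energy unit
$$E_k=\operatorname{def}(I_k)+\frac{|\Delta_{I_k}x_k|^2}{2|I_k|}>0,$$
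and translate so that $z_k(0)=0$. The rescaled quantities satisfy
$$v_k(1)+|x_k(1)|^2=1,\qquad|x_k(1)|^2\le2,\qquad A_k(1+L_k)^\beta\le2.$$
The sequence is therefore normalized, and its limit contradicts Lemma 2.7(b). ∎

*Proof of Theorem 2.3.* Suppose the statement fails with $\ell_0=k$ for every $k$. Rescale the counterexamples to $[0,1]$ with the energy unit $\lambda|I|$. By Theorem 2.2, they form a normalized sequence with $A_k=C_0\tau_k$. The limit satisfies
$$\operatorname{drop}(I')\ge|I'|^{1-\beta}\quad\text{for every proper descendant }I'\text{ of }[0,1].$$

Label descendants by binary words, with $0$ for the left child. Infinite words then label the points of a Cantor set. Let $S$ be the uncountable set of points whose words are concatenations of the pairs $01$ and $10$.

Take $s<t$ in $S$, and let $W$ be their longest common prefix consisting of whole pairs. The word of $s$ begins with $W0101$ or $W0110$, and that of $t$ begins with $W10$. So the descendant $W0111$ lies between $s$ and $t$, and its length is at least $\rho^{-4}(t-s)$. As $v$ is nonincreasing,
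$$v(s)-v(t)\ge\big(\rho^{-4}(t-s)\big)^{1-\beta}.$$
Thus the difference quotients of $v$ on $S$ diverge as $t-s\to0$, contradicting Lemma 2.7(a). ∎

From now on, $\omega$ is defined with $A=C_0\tau$. We also need to know that a path can be slow only near a bounded number of levels.

**Corollary 2.8 (Exceptional Levels).** *Given a polynomial $P$, a ball of radius $r$ and a number $E>0$, there is a set $V\subset\mathbb R$ of at most $C$ points with the following property. Every $(\tau,L)$-path for $P$ on $I=[s,t]$ that stays in the ball satisfies*
$$\operatorname{dist}(v(s),V)\le C\big(\omega(I)+E+r^2/|I|\big).$$

*Proof.* By scaling, we may take the unit ball and $E=1$. Apply Lemma 2.4 to $Z=\{0\}\times\mathbb R$. The sets $B_P$ are finite and form a semialgebraic family, so their cardinality is bounded. Let $V$ consist of the last coordinates of the points of $B_P$.

Suppose $R=\operatorname{dist}(v(s),V)>0$. Use Lemma 2.6 with $z_0=(0,v(s))$, $(\xi_0,\zeta_0)=(0,1)$, $a=1$ and $b=\omega(I)$. It gives $|I|\le(C/R)\big(|I|(\omega(I)+1)+1\big)$, as required. ∎

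## 3. Convergence Rates of SGD with Nested Restarts

### 3.1 Basic Assumptions and Step Sizes

Let $x^0$ be deterministic. Let $\mathcal F_k$ be the information available before $g^k$ is drawn, and put $e^k=g^k-\nabla f(x^k)$ and $f^*=\min f$.

**Assumption 3.1.**

- **(A.1)** $f\in C^\infty(\mathbb R^n)$, and the set $\mathcal X=\{f\le f(x^0)+1\}$ is bounded.
- **(A.2)** There are constants $\sigma_p$ such that, on the event $\{x^k\in\mathcal X\}$, we have $\mathbb E[e^k\mid\mathcal F_k]=0$ and $\mathbb E[|e^k|^p\mid\mathcal F_k]\le\sigma_p^p$ for all $p\ge2$.

The noise may be degenerate and may depend on the whole past.

**Nested Restarts.** Given $\delta\in(0,\frac16)$ and a large budget $K$, put $\rho=2^{1/\delta}$. Let $J$ be the largest integer with $\rho^J\le K^{1/2-2\delta}$, and set
$$H=\rho^J,\qquad N=\lceil K^{\delta/2}\rceil,\qquad T=NH,\qquad m=\Big\lfloor\frac K{N2^{J+1}}\Big\rfloor.$$
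Divide $[0,T]$ into $N$ *cycles* of length $H$. For $0\le j\le J$, a *window of level $j$* is a cycle, or a descendant of a cycle, of length $\rho^j$. The unit windows (level $0$) and the gaps between them divide each cycle into $2^{J+1}-1$ pieces.

> Run through the pieces from left to right. On a piece of length $h$, take $m$ SGD steps of size $h/m$.

This uses at most $K$ steps. For example, when $J=2$ the step sizes in one cycle are $1/m$ times
$$1,\quad\rho-2,\quad1,\quad\rho(\rho-2),\quad1,\quad\rho-2,\quad1.$$

The *radius* of a unit window starting at $x^k$ is $\max_{i\le m}|x^{k+i}-x^k|$. Let $\hat x$ be the first iterate of a unit window of smallest radius, and let $x^{\rm last}$ be the final iterate. Neither output requires additional oracle calls.

### 3.2 Main Results and Analysis Roadmap

Put $D=\lceil12n/\delta\rceil$ and $\varepsilon=K^{-1/2+3\delta}$. Fix a closed ball $\mathcal B$ containing the $2$-neighborhood of $\mathcal X$. Let $M\ge1$ bound the derivatives of $f$ of orders $1,\dots,D+1$ on $\mathcal B$.

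**Theorem 3.2 (Stationary Points).** *Let Assumption 3.1 hold and let $\gamma>0$. There is $K_0$ such that, for all $K\ge K_0$, with probability at least $1-K^{-\gamma}$,*
$$|\nabla f(\hat x)|\le K^{-1/2+3\delta}.$$
*The threshold $K_0$ depends only on $n,\delta,\gamma,M$, the radius of $\mathcal B$, and $\sigma_p$ for one $p=p(\delta,\gamma)$.*

**Theorem 3.3 (Last Iterate).** *Put $\Phi(\varepsilon)=\sup\{f(x)-f^*:x\in\mathcal X,\ |\nabla f(x)|\le\varepsilon\}$. Under the same conditions and with the same probability,*
$$f(x^{\rm last})-f^*\le2\max\{\Phi(\varepsilon),\varepsilon^2\}.$$
*In particular, if (1) holds on $\mathcal X$, then*
$$f(x^{\rm last})-f^*\le2\max\{1,(2\mu)^{-1/(2\theta)}\}\,K^{-(1/2-3\delta)/\theta}.$$

We impose (1) only on $\mathcal X$. For $\theta>\frac12$, its global version together with a globally Lipschitz gradient forces $f$ to be constant (Masiha et al., 2026).

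The proof has three steps:

1. On small balls, the SGD trajectory is a path for a Taylor polynomial, so Theorem 2.2 applies.
2. Corollary 2.8 produces a cycle on which the objective drops slowly.
3. Theorem 2.3 passes this slowness down to a unit window, where it forces a small gradient.

### 3.3 Notation and Important Constants

We use Section 2 with the above $D$ and $\rho$, and we set
$$\beta=\frac\delta5,\qquad L=2M,\qquad r=K^{-\delta/(4n)},\qquad E=\frac{r^2}H,\qquad\mathcal E_j=K^{-1+3\delta/2}\rho^j.$$
Constants may now depend on the quantities listed in Theorem 3.2, and $K$ is assumed large in terms of them. Since $2^J=H^\delta$ and $K^{1/2-2\delta}/\rho<H\le K^{1/2-2\delta}$, we have
$$m\ge K^{1-\delta},\qquad\frac{HT}m\le2K^{-5\delta/2},\qquad\frac E{\mathcal E_J}\ge K^{2\delta},\qquad\frac EH\le\rho^2K^{-1+4\delta}.\tag{10}$$

Choose an $r$-net of $\mathcal X$ with at most $Cr^{-n}=CK^{\delta/4}$ points. For each net point $c$, let $P_c$ be the Taylor polynomial of $f$ at $c$ of degree $D$. As $r^D\le K^{-3}$,
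$$|f-P_c|\le K^{-2},\qquad|\nabla f-\nabla P_c|\le K^{-2},\qquad\|\nabla^2P_c\|\le L\qquad\text{on }B(c,3r).\tag{11}$$

Let $x(t)$, $t\in[0,T]$, be the piecewise linear curve that passes through $x^k$ at time $\sum_{i<k}\alpha_i$. Put $\phi=f\circ x$.

An interval has *type $j$*, where $0\le j\le J$, if all steps used in it are at most $\rho^j/m$. Every interval has type $J$, and a window of level $j$ has type $j$. An interval $[s,t]$ is *local* if $|x(u)-x(s)|\le r$ for all $u\in[s,t]$.

### 3.4 The Analysis of Nested Restarts

**Lemma 3.4 (Noise).** *With probability at least $1-K^{-\gamma}$, all iterates lie in $\mathcal X$ and*
$$\Big|\sum_{k\le i<l}\alpha_ie^i\Big|^2\le K^\beta\sum_{k\le i<l}\alpha_i^2\qquad\text{for all }k<l.\tag{12}$$

*Proof.* Consider the martingale differences
$$Y_i=\big(e^i,\langle\nabla f(x^i),e^i\rangle\big)\,\mathbf 1\{x^0,\dots,x^i\in\mathcal X\}.$$
The Burkholder and Minkowski inequalities bound the $L^p$ norm of $\sum_{k\le i<l}\alpha_iY_i$ by $C_pM\sigma_p(\sum_{k\le i<l}\alpha_i^2)^{1/2}$. Take $p=2(\gamma+3)/\beta$. By Markov's inequality and a union bound over at most $K^2$ pairs, (12) holds for the $Y_i$ with the stated probability.

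Work on this event, and put $\Sigma=\sum_i\alpha_i^2\le HT/m$. If $x^0,\dots,x^k\in\mathcal X$, then all steps up to $x^{k+1}$ have length at most $1$. Taylor's inequality and (10) give
$$f(x^{k+1})-f(x^0)\le(K^\beta\Sigma)^{1/2}+M(M^2+K^\beta)\Sigma\le1.$$
By induction, no iterate leaves $\mathcal X$. ∎

The rest of the argument is deterministic and takes place on this event.

**Lemma 3.5 (Descent).**

*(a) On a local interval of type $j$, the curve $x$ stays in some ball $B(c,3r)$ and is a $(\tau_j,L)$-path for $P_c$, where $6C_0\tau_j(1+LT)^\beta\le\mathcal E_j$.*

*(b) Every interval $[s,t]$ of type $j$ satisfies $\phi(t)\le\phi(s)+\mathcal E_j$.*

*(c) Every nonlocal interval $[s,t]$ of length at most $H$ satisfies $\phi(s)-\phi(t)>E/4$.*

*Proof.* (a) By (12), $|e^i|\le K^{\beta/2}$, so all steps have length less than $r$. This gives the ball $B(c,3r)$.

Put $a=\rho^j/m$ and consider a subinterval of length $h$. Note that $ah\le1$ by (10). The increment of $w$ in Definition 2.1 has three sources:

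- The noise contributes at most $3\sqrt{K^\beta ah}$. This follows from (12), applied to the complete steps and to the at most two partial steps.
- Evaluating the gradient at $x^k$ instead of $x(t)$ contributes at most $M(M+K^{\beta/2})ah\le C\sqrt{K^\beta ah}$.
- Replacing $f$ by $P_c$ contributes at most $K^{-2}h\le\sqrt{ah}$.

So we may take $\tau_j=CK^\beta\rho^j/m$. Then $\tau_j(1+LT)^\beta\le CK^{-1+7\delta/5}\rho^j$, which proves (a).

(b) By (a), (11) and Theorem 2.2, every local interval of type $j$ satisfies
$$\phi(t)-\phi(s)+\frac{|x(t)-x(s)|^2}{2(t-s)}\le\mathcal E_j.\tag{13}$$
Cut a general interval each time the curve reaches distance $r$ from its position at the preceding cut. By (10), $r^2/(2T)=E/(2N)\ge\mathcal E_J$. So (13) shows that $\phi$ does not increase across a completed segment. On the last segment it increases by at most $\mathcal E_j$.

(c) Apply (13) up to the first cut and (b) afterwards. The drop is at least $E/2-2\mathcal E_J>E/4$. ∎

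Call a window $[s,t]$ *slow* if
$$\phi(s)-\phi(t)\le\frac E{4H}(t-s).$$

**Lemma 3.6.** *One of the first $N-1$ cycles is slow.*

*Proof.* Apply Corollary 2.8 to each $P_c$, with the ball $B(c,3r)$ and the number $E$. Let $V$ be the union of the resulting sets, so that $|V|\le CK^{\delta/4}$.

Suppose that none of these cycles is slow. Then the values $\phi_i=\phi(iH)$ satisfy $d_i:=\phi_{i-1}-\phi_i>E/4$ for $1\le i<N$.

Let $I$ be the maximal local initial segment of the $i$-th cycle. Lemma 3.5 gives $\omega(I)\le d_i+2\mathcal E_J\le Cd_i$. Either $|I|=H$, or the curve moves a distance $r$ on $I$. By (7), in both cases $r^2/|I|\le\max\{E,2\omega(I)\}$. Corollary 2.8 and (11) now give
$$\operatorname{dist}(\phi_{i-1},V)\le Cd_i.$$
Consequently,
$$\int_{\phi_i}^{\phi_{i-1}}\frac{dy}{E+\operatorname{dist}(y,V)}\ge\frac1C.$$

The intervals of integration have disjoint interiors and lie in an interval of length at most $C$. Since $E\ge1/K$, the integrals sum to at most $C|V|\log K$. Hence $N-1\le CK^{\delta/4}\log K$, which is false for large $K$. ∎

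**Lemma 3.7.** *Every slow window contains a unit window of radius at most $K^{-1/2+5\delta/2}$. The first iterate of any unit window with such a radius has gradient norm at most $\varepsilon$.*

*Proof.* By Lemma 3.5(c), a slow window $I$ is local. So $x$ is a path for a single polynomial $P_c$ on $I$, and we measure drops with this polynomial.

Put $\lambda_0=E/H$. By (11), $\operatorname{drop}(I)\le\lambda_0|I|$. Every window of level $j$ inside $I$ satisfies
$$\tau_j(1+L\rho^j)^\beta\le\mathcal E_j\le\lambda_0\rho^j.$$
We may therefore apply Theorem 2.3 repeatedly, as long as the level is at least $\ell_0$. Each application increases $\lambda$, and the factors multiply to at most $H^\beta$.

We end with a window $I'$ of level less than $\ell_0$ such that $\operatorname{drop}(I')\le\lambda_0H^\beta|I'|$. By (7) and (10),
$$(\operatorname{diam}x(I'))^2\le C\lambda_0H^\beta\le K^{-1+5\delta}.$$
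Any unit window in $I'$ has the required radius.

Finally, let a unit window of radius $\varrho\le K^{-1/2+5\delta/2}$ start at $x^k$. Then
$$x^k-x^{k+m}=\frac1m\sum_{k\le i<k+m}\big(\nabla f(x^i)+e^i\big).$$
Hence (12) gives $|\nabla f(x^k)|\le(1+M)\varrho+K^{\beta/2}m^{-1/2}\le\varepsilon$. ∎

*Proof of Theorem 3.2.* Combine Lemmas 3.4, 3.6 and 3.7. ∎

*Proof of Theorem 3.3.* Put $F=\max\{\Phi(\varepsilon),\varepsilon^2\}$ and suppose that $\phi(T)-f^*>2F$. Let $I_j$ be the last window of level $j$; it ends at $T$. We prove by downward induction on $j$ that
$$\phi-f^*\le F+\mathcal E_{j+1}\quad\text{on }I_j.\tag{14}$$

By Lemmas 3.6 and 3.7, some iterate before the last cycle has gap at most $F$. Lemma 3.5(b) then gives (14) for $j=J$.

Assume (14) for some $j\ge1$. Evaluating it at $T$ shows that $F<\mathcal E_{j+1}$. So $\phi$ drops by at most $2\mathcal E_{j+1}=2\rho^2\mathcal E_{j-1}$ across the left child of $I_j$. By (10), this child is slow. By Lemma 3.7, it contains an iterate with gap at most $F$. Since $I_j$ has type $j$, Lemma 3.5(b) gives (14) on the right child $I_{j-1}$.

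For $j=0$ we obtain $\phi(T)-f^*\le F+\mathcal E_1\le F+\varepsilon^2\le2F$, a contradiction. The second statement follows because (1) gives $\Phi(\varepsilon)\le(\varepsilon^2/(2\mu))^{1/(2\theta)}$, and $\varepsilon^2\le\varepsilon^{1/\theta}$. ∎

### 3.5 Optimality and the Necessity of Restarts

The instances below depend on $K$. However, their dimension, sublevel sets, derivatives and noise moments are bounded uniformly. So Theorems 3.2 and 3.3 apply to each family with a single $K_0$.

We first record the standard two-point bound.

**Proposition 3.8.** *Let $p\ge2$ be even, $\theta=1-1/p$ and $\epsilon=K^{-1/2}/2$. The functions $f_\pm(x)=x^p/p\pm\epsilon x$ satisfy (1) with $\mu$ depending only on $p$. Consider any method that uses $K$ gradients with standard Gaussian noise. On one of the two functions, with probability at least $1/4$, its output has gradient norm at least $\epsilon$ and gap at least $\theta\epsilon^{1/\theta}$.*

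*Proof.* Let $x^*$ be the minimizer. Then $|f'(x)|\ge2^{2-p}|x-x^*|^{p-1}$ and $f(x)-f^*\le|f'(x)|\,|x-x^*|$, which gives (1).

The laws of the two transcripts have Kullback–Leibler divergence $2K\epsilon^2=1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$. A nonnegative output has the stated errors on $f_+$, and a negative output has them on $f_-$. ∎

**Theorem 3.9 (Monotone Schedules Are Slower).** *Let $\frac18\ge\alpha_0\ge\dots\ge\alpha_{K-1}>0$. There are instances in $\mathbb R^3$, with noise of norm $1$, on which SGD surely satisfies the following bounds.*

*(a) For a smooth objective, $\min_{k\le K}|\nabla f(x^k)|\ge(2K)^{-1/3}$.*

*(b) Let $p\ge6$ be even, let $\theta=1-1/p$, and let $K$ be large in terms of $p$. For a polynomial of degree $p$ satisfying (1) on $\mathcal X$, with $\mu$ depending only on $p$,*
$$\min_{k\le K}f(x^k)-f^*\ge c_pK^{-3/(10\theta-3)}.$$
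*Here $3/(10\theta-3)<1/(2\theta)$, because $\theta>3/4$.*

*Proof.* Write $x=(y,u)\in\mathbb R\times\mathbb R^2$ and $U=|u|^2$, and start with $U_0=1$. The noise is a unit vector in the $u$-plane, orthogonal to $u$, with a fair random sign. Then $(y_k,U_k)$ evolves deterministically in both examples.

(a) Put $\epsilon=(2K)^{-1/3}$. Fix a smooth function $\chi\ge0$ that vanishes on $[-3,3]$ and equals $y^2$ for $|y|\ge4$. Let
$$f(y,u)=\chi(y)-\tfrac\epsilon2y^2+\tfrac12U.$$
Let $k_0$ be the first index with $\alpha_k<2\epsilon^2$, or $K$ if there is none. Since $U_{k+1}=(1-\alpha_k)^2U_k+\alpha_k^2$, induction gives $U_k\ge\epsilon^2$ for $k\le k_0$.

Choose $y_0=\prod_{k<k_0}(1+\epsilon\alpha_k)^{-1}$. Then $y_{k_0}=1$, and $1\le y_k\le\exp(2K\epsilon^3)<3$ for $k\ge k_0$. In both phases, $|\nabla f(x^k)|\ge\epsilon$.

(b) Put $\lambda=(16K)^{-3/(7p-10)}$ and $\kappa=\lambda^{(p-1)/3}$, so that $16K\kappa^7=\lambda$. Let
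$$f(y,u)=\tfrac1p(y-\lambda)^p+\tfrac12y^2U+\tfrac14U^2,\qquad y_0=0.$$
Then $f^*=0$. With $G=|\nabla_uf|=(y^2+U)|u|$, we have $|y|U\le G/2$ and $y^2U+U^2\le G^{4/3}$. Hence $|y-\lambda|^{p-1}\le2|\nabla f|$, and
$$f\le C_p\big(|\nabla f|^{p/(p-1)}+|\nabla f|^{4/3}\big).$$
Since $\nabla f$ is bounded on $\mathcal X$ and $p/(p-1)\le4/3$, this proves (1).

The iteration reads
$$y_{k+1}=(1-\alpha_kU_k)y_k+\alpha_k(\lambda-y_k)^{p-1},\qquad U_{k+1}=\big(1-\alpha_k(y_k^2+U_k)\big)^2U_k+\alpha_k^2.$$
It preserves $0\le y_k\le\lambda$ and $U_k\le1$. While $\alpha_k\ge4\kappa^4$, it also preserves the pair of bounds $y_k\le\kappa$ and $U_k\ge\kappa^2$. Indeed, these bounds imply
$$y_{k+1}\le(1-\alpha_k\kappa^2)\kappa+\alpha_k\kappa^3=\kappa,$$
$$U_{k+1}\ge U_k-4\alpha_kU_k^2+\alpha_k^2\ge\kappa^2-4\alpha_k\kappa^4+\alpha_k^2\ge\kappa^2.$$
Here we used that $U\mapsto U-4\alpha_kU^2$ is increasing on $[0,1]$.

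Once $\alpha_k<4\kappa^4$, each step increases $y$ by at most $4\kappa^7$. So $y_k\le\kappa+\lambda/4\le\lambda/2$ throughout, for large $K$. Therefore $f(x^k)\ge(\lambda/2)^p/p$, and $3p/(7p-10)=3/(10\theta-3)$. ∎

The second example shows why the order of the steps matters. Large steps keep $u$ fluctuating, and this holds $y$ near zero. It is an instance of the noise-induced drift studied by Blanc et al. (2020). Only small steps release the iterate, and only larger steps can afterwards carry it across the flat valley within the budget. A nonincreasing schedule offers them in the wrong order.

## Appendix A. Construction of the Test Fields

### A.1 Preparatory Tools

Consider closed sets $X^0\subset\dots\subset X^d=X\subset\mathbb R^\nu$ such that each *stratum* $X^i\setminus X^{i-1}$ is empty or an $i$-dimensional $C^1$ submanifold, where $X^{-1}=\emptyset$. For $a\in X$, let $e(a)$ be the dimension of its stratum. Let $\Pi_a$ be the orthogonal projection onto the tangent space of that stratum at $a$. A field $U$ is *stratified* on a set if $U(a)=\Pi_aU(a)$ at all its points.

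Suppose $X^0\ne\emptyset$. A *chain* from $a_0$ is a sequence $a_0,\dots,a_q$ with $e(a_q)=0$, in which each $a_{l+1}$ is a point of $X^{e(a_l)-1}$ nearest to $a_0$.

**Theorem A.1 (Halupczok and Yin, 2018, Theorem 1.3.5).** *Every semialgebraic family of closed $d$-dimensional sets $X\subset\mathbb R^\nu$ admits a semialgebraic family of filtrations as above, and one constant $C$, with the following property. Whenever $X^0\neq\emptyset$, every chain satisfies*
$$\|(\mathrm{Id}-\Pi_{a_0})\Pi_{a_1}\cdots\Pi_{a_l}\|\le C\frac{|a_0-a_1|}{|a_0-a_{l+1}|}\qquad(1\le l<q),\tag{15}$$
$$\|(\Pi_{a_0}-\Pi_{a'})\Pi_{a_1}\cdots\Pi_{a_l}\|\le C\frac{|a_0-a'|}{|a_0-a_{l+1}|}\qquad(0\le l<q).\tag{16}$$
*In (16), $a'$ is any point in the stratum of $a_0$ with $|a_0-a'|\le|a_0-a_1|$.*

These are the Mostowski conditions of their Definition 1.3.3(3) with $c=2$, restricted to chains of nearest points. The next consequence is due to Mostowski (1985) and Parusiński (1988). We include the argument to make the uniformity visible.

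**Lemma A.2.** *In this setting, let $a\in X$ with $j=e(a)\ge1$, let $R=\operatorname{dist}(a,X^{j-1})$, and let $u$ be a unit tangent vector to the stratum at $a$. There is a stratified $(C/R)$-Lipschitz field on $X$ that equals $u$ at $a$. The constant is uniform over the family.*

*Proof.* Let $U$ be $\Lambda$-Lipschitz on $\mathbb R^\nu$ and stratified on $X^{i-1}$, where $i\ge1$. We claim that $b\mapsto\Pi_bU(b)$ is $C\Lambda$-Lipschitz on $X^i$.

Take a chain from $a_0\in X^i\setminus X^{i-1}$. Since $U(a_q)=0$,
$$U(a_0)=\sum_{l<q}\Pi_{a_1}\cdots\Pi_{a_l}\big(U(a_l)-U(a_{l+1})\big),$$
and $|U(a_l)-U(a_{l+1})|\le2\Lambda|a_0-a_{l+1}|$. So (15) and (16) give
$$|(\mathrm{Id}-\Pi_{a_0})U(a_0)|\le C\Lambda\operatorname{dist}(a_0,X^{i-1}),\qquad|(\Pi_{a_0}-\Pi_{a'})U(a_0)|\le C\Lambda|a_0-a'|.$$
The first bound proves the claim for two points whose mutual distance is at least as large as both their distances to $X^{i-1}$. The second proves it for all other pairs.

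Now start with $U(y)=u\max\{1-|y-a|/R,0\}$, which vanishes on $X^{j-1}$. For $i=j,\dots,d$, replace $U$ by a Lipschitz extension to $\mathbb R^\nu$ of its projection on $X^i$. The value at $a$ never changes. ∎

### A.2 Proof of Lemma 2.4

Write $z=(x,v)$ and $F(z)=P(x)-v$. We construct fields $W$ with $|\langle W,\nabla F\rangle|\le C\operatorname{Lip}(W)|F|$. Estimates of this kind go back to Parusiński (1994). For polynomials, one can be derived directly from Theorem A.1.

*Step 1: The set to be stratified.* Let $b_i(z)$ be the Frobenius norm of the tensor $\nabla^iF(z)$. Then $|\nabla b_i|\le b_{i+1}$ wherever $b_i>0$. For $0\le i<l\le D$, define
$$r_{il}=(b_i/b_l)^{1/(l-i)}\qquad\text{on }\{b_ib_l>0\}.$$
Let $Y\subset\mathbb R^{n+1}\times\mathbb R$ be the closure of the union of the graphs of these functions and of the zero function. Put
$$X=(Y\times\{0\})\ \cup\ \big(\overline Z\times\{0\}\times[0,\infty)\big)\ \cup\ \{(0,0,-1)\}.$$
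As $P$ varies, this is a semialgebraic family of closed sets of constant dimension. Apply Theorem A.1. The isolated point ensures $X^0\ne\emptyset$. Let $B_P$ be the projection of $X^{j-1}$ to $\mathbb R^{n+1}$.

*Step 2: Prescribing the value at $z_0$.* For $s>0$, the set $X$ coincides with $Z\times\{0\}\times\mathbb R$ near $(z_0,0,s)$. Letting $s\to0$, we see that every continuous stratified field takes a value in $T_{z_0}Z\times\{0\}\times\mathbb R$ at $a=(z_0,0,0)$. The last component of this value vanishes, because the last coordinate has a local minimum on $X$ at $a$.

By Lemma A.2, the tangent space of the stratum at $a$ is therefore contained in $T_{z_0}Z\times\{(0,0)\}$. Since $\operatorname{dist}(a,X^{j-1})\ge R>0$, it has dimension at least $j$, so the two spaces are equal.

Lemma A.2 now gives a stratified field $(W,W',W'')$, with Lipschitz constant $\Lambda_0\le C/R$, such that $W(a)=(\xi_0,\zeta_0)$. We abbreviate $W(z)=W(z,0,0)$.

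*Step 3: Tangency to the graphs.* Let $d_F=\deg F\in[1,D]$. Let $\Omega$ be the set of points at which $b_0,\dots,b_{d_F}$ are positive and any two of the functions $r_{il}$ either differ or agree in a neighborhood. This set is open and dense.

Let $z\in\Omega$, and let $r$ be the zero function or one of the $r_{il}$ with $l\le d_F$. Near $(z,r(z),0)$, the set $X$ lies in the hypersurface $\{(z',h,s):h=r(z')\}$. Hence $W'=\langle W,\nabla r\rangle$ at that point. In particular, $W'(z,0,0)=0$. Comparing the field at $(z,r(z),0)$ and $(z,0,0)$ gives
$$|\langle W(z),\nabla r(z)\rangle|\le\Lambda_0\,r(z)\,(1+|\nabla r(z)|).\tag{17}$$

*Step 4: From the graphs to $F$.* Fix $z\in\Omega$ and $i<d_F$. Choose $l\in(i,d_F]$ minimizing $r=r_{il}(z)$. At $z$ we then have $b_k\le b_ir^{-(k-i)}$ for all $k>i$, with equality for $k=l$. Hence $b_{i+1}/b_i\le1/r$ and $b_{l+1}/b_l\le1/r$, so $|\nabla r_{il}(z)|\le2$. By (17),
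$$|\langle W,\nabla\log b_i-\nabla\log b_l\rangle|\le3\Lambda_0(l-i)\qquad\text{at }z.$$
Start from $i=0$ and repeat with $l$ in place of $i$ until $d_F$ is reached. Since $b_0=|F|$ and $b_{d_F}$ is constant, summing gives
$$|\langle W(z),\nabla F(z)\rangle|\le3D\Lambda_0|F(z)|.$$
By continuity, this holds for all $z$.

Finally, write $W(x,v_0)=(\xi(x),\zeta(x))$. Then $\xi$ is $\Lambda_0$-Lipschitz, $\xi(x_0)=\xi_0$, and
$$|\langle\xi(x),\nabla P(x)\rangle-\zeta(x)|\le3D\Lambda_0|P(x)-v_0|,\qquad|\zeta(x)-\zeta_0|\le\Lambda_0|x-x_0|.$$
This proves (3). ∎
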